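# The unitary dual of higher-spin extensions of conformal symmetry via oscillators and Young diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lie superalgebras that contain the conformal algebra $\mathfrak{so}(d,2)$, $d\ge3$, and whose generators form finite-dimensional conformal multiplets with the usual relation between spin and statistics. Nothing is assumed about multiplicities or structure constants. We prove that every irreducible unitary positive-energy representation with finite-dimensional energy levels is a tensor product of a module of a finite-dimensional Lie superalgebra and finitely many Young-symmetrised powers of one-particle spaces. Generators of spin greater than two act only on the latter factors. This is a conformal counterpart of the Coleman–Mandula and Haag–Łopuszański–Sohnius theorems. As an application we obtain the complete positive-energy unitary dual of the higher-spin superalgebras $\mathfrak{hs}(2,2|m)$, for all $m$ and all values of the central charge.

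## Notations

| | |
|---|---|
| $\mathfrak g$, $H$ | complexified conformal algebra, conformal Hamiltonian |
| $\mathfrak L$, $\mathfrak M$ | symmetry superalgebra, and its closure in a representation |
| $\mathfrak L_n$, $\mathfrak M_n$ | elements of degree $n$, i.e. $[H,x]=nx$ |
| $\mathcal H_E$, $\mathcal H_{\le E}$ | states of energy $E$, at most $E$ |
| $\mathfrak{gl}(V)$ | span of all homogeneous operators on a graded space $V$ |
| $\mathbb S_\lambda(V)$ | graded tensor power of $V$ symmetrised by the Young diagram $\lambda$ |
| $\mathcal U(\cdot)$ | universal enveloping algebra |

## 1 Introduction

The positive-energy unitary representations of $\mathfrak{su}(2,2)$ were classified by Mack [1], and those of $\mathfrak{su}(2,2|m)$ by Dobrev and Petkova [2]. Günaydin and Volin [3] found the unitary dual of $\mathfrak{su}(p,q|m)$, realised it by oscillators and labelled it by non-compact Young diagrams. Other derivations have since appeared [4, 5]. At the end of [3] the authors suggest that oscillators should give the unitary duals of other algebras too, and they ask how Schur–Weyl duality appears in the non-compact setting.

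Finite-dimensional superconformal algebras are not the only extensions of conformal symmetry. The theorems of [6, 7] need an S-matrix, and free conformal fields have infinite-dimensional higher-spin symmetries [8, 9, 10, 11]. The known unitary representations of these algebras are built from tensor powers of singletons or doubletons. For $\mathfrak{hs}(2,2|4)$ they were organised by Young diagrams in [12]. We know of no earlier proof that there are no others.

The closest earlier results are of two kinds. Unitary duals were found for particular infinite-dimensional algebras, notably $W_{1+\infty}$ by Kac and Radul [13] and the algebras of bilocal fields in [14]. The possible higher-spin symmetries were constrained under uniqueness assumptions. Boulanger, Ponomarev, Skvortsov and Taronna [15], following [8], solved the Jacobi identity for symmetric charges of multiplicity at most one, with further simplifying assumptions. Maldacena and Zhiboedov [16] for $d=3$, and Alba and Diab [17] for $d>3$, showed that a unique stress tensor and a higher-spin current force free-field correlators of the currents. The case of two spin-two currents is also treated in [16].

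Our goal is to determine the algebras and their unitary representations together. The main result, Theorem 9, states that an irreducible representation has the form

$$\mathcal H= U\otimes\mathbb S_{\lambda_1}(V_1)\otimes\cdots\otimes\mathbb S_{\lambda_r}(V_r),$$

and that the symmetry algebra, with scalars adjoined, is dense in $\mathfrak f+\mathfrak{gl}(V_1)+\cdots+\mathfrak{gl}(V_r)$. Here $\mathfrak f$ is finite-dimensional and acts on $U$. Thus Schur–Weyl duality accounts for everything beyond the finite-dimensional problem studied in [1–5].

Section 2 contains the definitions and introduces the closure of a symmetry algebra. Section 3 treats even generators. Its key step shows that the closure is approximated by finite-dimensional subalgebras, so that it has a Dynkin diagram. Section 4 determines the odd generators from the positivity of $\{Q,Q^*\}$, which is also the source of the unitarity constraints in [3]. Section 5 assembles the classification theorem.

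The appendices contain two applications. In appendix A we show that the $V_i$ are massless when all generators are charges of conserved currents. In appendix B we list the unitary dual of $\mathfrak{hs}(2,2|m)$.

## 2 Definitions and basic properties

### 2.1 Conformal algebra

We use the compact basis $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Here $\mathfrak g_0=\mathbb CH\oplus\mathfrak{so}(d)$, the space $\mathfrak g_1$ is spanned by $P_1,\dots,P_d$, and $K_\mu=P_\mu^*$. The normalisation is

$$[[K_\nu,P_\mu],P_\rho]=2(\delta_{\mu\nu}P_\rho+\delta_{\nu\rho}P_\mu-\delta_{\mu\rho}P_\nu).\tag{2.1}$$

The elements $P=P_1$, $K=K_1$ and $H$ span an $\mathfrak{sl}(2)$ with $[K,P]=2H$. The dilatation $D=\frac12(P-K)$ satisfies $D^*=-D$ and is conjugate to $H$ in the complex conformal group.

We also put $P_\pm=\frac12(P_1\pm iP_2)$ and $K_\pm=P_\pm^*$. The pair $P_+,K_+$ commutes with the pair $P_-,K_-$. Since $d\ge3$, a rotation exchanges the two pairs.

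### 2.2 Symmetry superalgebras and unitarity

**Definition 1.** A *symmetry superalgebra* is a complex Lie $*$-superalgebra $\mathfrak L$ that contains $\mathfrak g$ as a $*$-subalgebra and is a sum of finite-dimensional $\mathfrak g$-modules, with tensor modules even and spinor modules odd.

Thus $\mathfrak L=\bigoplus_{n\in\mathbb Z/2}\mathfrak L_n$, and $\mathfrak L_n$ has parity $2n$. An irreducible multiplet of top degree $n$ is said to have *spin* $n+1$, as do the charges of a conserved current of that spin. Examples are the superconformal algebras, their enveloping algebras with the graded commutator, and the higher-spin superalgebras.

**Definition 2.** A *unitary positive-energy module* is a module $\mathcal H=\bigoplus_E\mathcal H_E$ with a positive-definite Hermitian form, such that $x^*$ acts as the adjoint of $x$ and every $\mathcal H_{\le E}$ is finite-dimensional.

The last condition holds whenever the partition function is finite. Such a module is an orthogonal sum of irreducible ones, and Schur's lemma holds for each summand.

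### 2.3 Closure of a symmetry algebra

Fix $\mathcal H$, replace $\mathfrak L$ by its image, and adjoin the scalars. Let $\mathfrak M_n$ consist of the operators of degree $n$ that agree on each $\mathcal H_{\le E}$ with some element of $\mathfrak L_n$. This is the closure of $\mathfrak L_n$ in the product of the discrete spaces $\operatorname{Hom}(\mathcal H_E,\mathcal H_{E+n})$.

The bracket and the conjugation are continuous, so $\mathfrak M=\bigoplus\mathfrak M_n$ is a Lie $*$-superalgebra. Each $\mathfrak M_n$ is an inverse limit of finite-dimensional spaces. We use the standard fact that continuous linear maps between such spaces have closed image.

Let $\mathfrak M_n^E\subset\mathfrak M_n$ be the annihilator of $\mathcal H_{\le E}$. An $\mathfrak M_0$-submodule of $\mathfrak M_n$ is called *localised* if it is finite-dimensional and commutes with some $\mathfrak M_0^E$.

**Proposition 1.**

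(a) For $n\ge0$ one has $\mathfrak M_{n+1}=[P,\mathfrak M_n]$ and $\mathfrak M_n=(\operatorname{ad}P)^{2n}\mathfrak M_{-n}$.

(b) The localised submodules are unitary direct summands of $\mathfrak M_n$, and their union is dense. Moreover $\mathfrak M_0=\mathfrak z\times\prod_j\mathfrak k_j$, where $\mathfrak z$ is abelian and each $\mathfrak k_j$ is finite-dimensional, simple and of compact type.

(c) If $x$ is even, has non-zero degree and $[x^*,x]=0$, then $x=0$.

*Proof.* (a) These equalities hold for $\mathfrak L$ by the theory of finite-dimensional $\mathfrak{sl}(2)$-modules. They pass to $\mathfrak M$ because images are closed.

(b) The Hilbert–Schmidt product makes $\mathfrak M_n/\mathfrak M_n^E$ a finite-dimensional unitary $\mathfrak M_0$-module, killed by $\mathfrak M_0^{E+|n|}$. So all maps in this inverse system split. Composing the splittings gives a localised complement to $\mathfrak M_n^E$. Any localised submodule embeds in one of these quotients and is therefore a unitary direct summand. For $n=0$ the quotients are reductive of compact type, which gives the product.

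(c) We may assume that $\deg x>0$. Since $\|xv\|=\|x^*v\|$, the operator $x$ kills a level as soon as it kills all lower ones. ∎

Let $\mathfrak h$ be the product of $\mathfrak z$ and $*$-stable Cartan subalgebras of the $\mathfrak k_j$. It contains $H$. Weights always refer to $\mathfrak h$, and non-zero weights of $\mathfrak M$ are called roots. By (b), weight vectors span a dense subspace of $\mathfrak M$, and $*$ reverses weights.

A root is *positive* if its degree is positive, or if it belongs to a chosen positive system of some $\mathfrak k_j$. The lowest level of an irreducible module contains a *lowest vector* $\Omega$, that is, a weight vector killed by all negative root vectors.

## 3 Necessary conditions for unitarity: even generators

In this section $\mathfrak L$ is purely even, and $\mathcal H$ may be reducible.

### 3.1 Finite-dimensional truncations

**Proposition 2.** Let $S\subset\mathfrak M_1$ be localised, and let $\mathfrak s=\bigoplus_{n\ge1}\mathfrak s_n$ be the Lie algebra it generates. Then $\mathfrak s^*\oplus[S^*,S]\oplus\mathfrak s$ is a finite-dimensional Lie algebra.

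*Proof.* The spaces $\mathfrak M_{\le0}+\mathfrak s$ and $S^*+[S^*,S]+\mathfrak s$ are stable under $\operatorname{ad}S$, and hence under $\operatorname{ad}\mathfrak s$. The first is therefore a Lie algebra. Stability of the second and of its conjugate shows that $\mathfrak s^*+[S^*,S]+\mathfrak s$ is stable under $\operatorname{ad}S$ and $\operatorname{ad}S^*$. So it is the Lie algebra generated by $S$ and $S^*$.

Choose $E$ so large that $\mathfrak k=\mathfrak M_0^E$ commutes with $S$ and has zero intersection with the finite-dimensional space $[S^*,S]$. The Lie algebra $\mathfrak M_{<0}$ acts on

$$Q=(\mathfrak M_{\le0}+\mathfrak s)/(\mathfrak M_{<0}+\mathfrak k).$$

If $y\in\mathfrak M_{-1}^{E+1}$, then $[y,S]\subset\mathfrak k$, and therefore $[y,\mathfrak s_n]=0$ for $n\ge2$. Such a $y$ acts on $Q$ by zero.

By density, $\mathfrak M_{-1}=Y+\mathfrak M_{-1}^{E+1}$ for a finite-dimensional subspace $Y$ of $\mathfrak L_{-1}$. By Definition 1, $(\operatorname{ad}K)^{n-1}Y=0$ for some $n$. The conjugate of Proposition 1(a) then gives

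$$\mathfrak M_{-n}=(\operatorname{ad}K)^{n-1}\mathfrak M_{-1}^{E+1}.$$

Hence all of $\mathfrak M_{-n}$ acts on $Q$ by zero. For $u\in\mathfrak s_n$ we obtain $[u^*,u]\in\mathfrak k\cap[S^*,S]=0$, so $u=0$ by Proposition 1(c). Thus $\mathfrak s_n=0$, and $\mathfrak s$ is finite-dimensional. ∎

A *truncation* is a Lie algebra $\mathfrak a=\mathfrak s^*\oplus\mathfrak a_0\oplus\mathfrak s$. Here $\mathfrak a_0$ is a finite-dimensional $*$-ideal of $\mathfrak M_0$ that contains $H$ and $[S^*,S]$, and that spans $\mathfrak M_0$ together with the centraliser of $S$. Truncations are normalised by $\mathfrak M_0$. They form a directed family with dense union.

### 3.2 Absence of a Heisenberg ideal

**Proposition 3.** Every truncation is reductive.

*Proof.* Put $\mathfrak n(\mathfrak a)=[\mathfrak a,\operatorname{rad}\mathfrak a]$. This ideal is stable under $*$ and $\mathfrak M_0$, and it equals the radical in non-zero degrees. Its elements act nilpotently on all finite-dimensional $\mathfrak a$-modules. We first show that it is of Heisenberg type, as is familiar from [18].

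A Hermitian element of $\mathfrak n(\mathfrak a)_0$ acts on any larger truncation both nilpotently and diagonalisably. So $\mathfrak n(\mathfrak a)_0$ is central in $\mathfrak M$.

Let $C^1\supset\dots\supset C^k\ne0$ be the lower central series of $\mathfrak n(\mathfrak a)$. If $2j>k$, then $C^j$ is abelian, so by Proposition 1(c) it lies in degree zero and is central. It follows that $k\le2$ and that $C^2$ lies in degree zero.

Let $\mathfrak a\subset\mathfrak a'$ and $n\ne0$. The image $X$ of $\mathfrak n(\mathfrak a)_n$ in the semisimple algebra $\mathfrak a'/\operatorname{rad}\mathfrak a'$ is stable under $\mathfrak a_0'$, so it is a sum of root spaces. It also satisfies $[X^*,X]=0$. Hence $X=0$, that is, $\mathfrak n(\mathfrak a)_n\subset\mathfrak n(\mathfrak a')$. The closed span $\mathfrak N$ of all the $\mathfrak n(\mathfrak a)$ is therefore an ideal of $\mathfrak M$, with $\mathfrak N_0$ central and $[\mathfrak N,\mathfrak N]\subset\mathfrak N_0$.

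Let $w_\mu$ be the image of $P_\mu$ under an $\mathfrak M_0$-equivariant projection of $\mathfrak M_1$ onto $\mathfrak n(\mathfrak a)_1$. Put $y=\sum_\mu[P_\mu,w_\mu]$. Since $[K_\nu,w_\mu]$ is central, (2.1) gives $[K_\nu,y]=2(2-d)w_\nu$. Since also $[w_\nu^*,y]=0$,

$$[y^*,y]=\sum_\nu[w_\nu^*,[K_\nu,y]]=2(2-d)\sum_\nu[w_\nu^*,w_\nu].$$

A central element $[x^*,x]$ with $\deg x>0$ is non-negative, as one sees on the lowest level of each irreducible summand of $\mathcal H$. Since $d\ge3$, all $w_\nu$ vanish. Proposition 1(a) now gives $\mathfrak n(\mathfrak a)_1=[\mathfrak M_0,w_1]=0$.

There is an $\operatorname{ad}H$-stable Levi subalgebra of $\mathfrak a$ [19]. It must contain $S$ and $S^*$, and hence $\mathfrak s$ and $\mathfrak s^*$. So the radical lies in degree zero. It then commutes with all other degrees, and it is central in the reductive algebra $\mathfrak a_0$. ∎

### 3.3 The Dynkin diagram

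The simple roots of a truncation are those of the $\mathfrak k_j\subset\mathfrak a_0$, together with the lowest weights of the irreducible $\mathfrak M_0$-submodules of $S$. They remain simple in every larger truncation. Their union is a Dynkin diagram whose nodes have degree 0 or 1 and whose finite subdiagrams are of finite type.

Accordingly $\mathfrak D=\bigcup[\mathfrak a,\mathfrak a]$ is a direct sum of simple ideals, which we call *components*. The space $\mathfrak h+\mathfrak D$ is dense in $\mathfrak M$. Hence every root space of $\mathfrak M$ is a one-dimensional root space of a component.

A root is compact or non-compact according to whether its $\mathfrak{sl}(2)$ has real form $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$. For a positive root, $\mathcal H$ is a sum of unitary lowest-weight modules of this $\mathfrak{sl}(2)$. So the coroot is non-negative in the non-compact case, and it has eigenvalues of both signs in the compact case.

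A root that is the sum of two non-compact roots is compact, and its coroot is a positive combination of theirs. Therefore

$$\text{the sum of two non-compact positive roots is never a root.}\tag{3.1}$$

**Proposition 4.** A finite-dimensional component $\mathfrak d$ is either one of the $\mathfrak k_j$, or a Hermitian Lie algebra of tube type with grading $\mathfrak d_{-1}\oplus\mathfrak d_0\oplus\mathfrak d_1$.

*Proof.* The algebra $\mathfrak M$ acts on $\mathfrak d$ by inner derivations. Denote the images of $H,P,K$ in $\mathfrak d$ by the same letters. Then $H$ is the sum of the fundamental coweights $\omega_i$ of the nodes of degree 1.

For such a node put $x=[\omega_i,P]$. The inverse Cartan matrix has positive entries, so the Killing form satisfies

$$0<2\kappa(H,\omega_i)=\kappa([K,P],\omega_i)=-\kappa(x^*,x).$$

All roots occurring in $x$ have the same type as the node $i$. So every node of degree 1 is non-compact, and (3.1) gives $\mathfrak d_2=0$. If such a node exists, $\mathfrak d$ is Hermitian. It is of tube type because $2H$ belongs to an $\mathfrak{sl}(2)$-triple. ∎

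### 3.4 One-particle spaces

**Proposition 5.** An infinite-dimensional component $\mathfrak d$ is the algebra of finite traceless matrices on a unitary positive-energy $\mathfrak g$-module $V$ without invariant vectors. As a $\mathfrak d$-module, $\mathcal H$ is a direct sum of spaces $\mathbb S_\lambda(V)$.

*Proof.* The diagram of $\mathfrak d$ is the one-sided chain $A_{+\infty}$, the two-sided chain $A_\infty$, or one of $B_\infty,C_\infty,D_\infty$ [20, Exercise 4.14 and §7.11]. Let $V$ be the natural module, graded compatibly with $\mathfrak d$. Connected sets of nodes of degree 0 are finite. So the levels of $V$ are finite-dimensional, and they are unbounded in both directions unless the diagram is $A_{+\infty}$.

*The action of $\mathfrak L$.* Let the other components act on $V$ by zero. Let $h\in\mathfrak h$ act by the diagonal matrix that induces $\operatorname{ad}h$ on $\mathfrak d$ and kills a fixed basis vector. Let the root vectors of $\mathfrak d$ act naturally.

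Each matrix element is then the coefficient of a root vector or a finite sum of values of roots. These functionals are continuous. Indeed, $\mathfrak M_n^E$ is $\mathfrak h$-stable, and for large $E$ a given root vector lies outside $\mathfrak M_n^E$ and commutes with $\mathfrak M_0^E$.

We obtain a continuous map $\rho:\mathfrak M\to\mathfrak{gl}(V)$ that is a homomorphism modulo scalars. Central extensions of $\mathfrak g$ split, so $V$ becomes a $\mathfrak g$-module. By density, $V$ is irreducible under $\rho(\mathfrak L)$.

*Boundedness.* Let $x$ be one of $P_\pm,K_\pm$. Since $\operatorname{ad}x$ is locally nilpotent on $\mathfrak L$, the vectors killed by a power of $x$ form an invariant subspace. So $x$ is either injective or locally nilpotent on $V$.

The product of the commuting operators $P_+$ and $K_-$ preserves the levels and raises the angular momentum in the $(1,2)$-plane. It is therefore nilpotent on each level, and one of the two factors is locally nilpotent.

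Suppose that $K_-$ is locally nilpotent. By rotation the same holds for $K_+$, and hence for $K=K_++K_-$. If $V$ were unbounded below, it would contain vectors with $Kv=0$, $Hv=\mu v$ and $\operatorname{Re}\mu\to-\infty$. Since $KP^kv=k(2\mu+k-1)P^{k-1}v$, they would have non-zero descendants in one fixed negative level. The $\mathfrak{sl}(2)$ Casimir operator would have infinitely many eigenvalues there, which is impossible.

So $V$ is bounded below. In the same way, $V$ is bounded above if $P_+$ is locally nilpotent. The diagram is therefore $A_{+\infty}$. Passing to the graded dual if necessary, we take $V$ bounded below. Then $P_\pm$ are injective.

*Unitarity.* The $*$-structure of $\mathfrak d$ is implemented by a diagonal Hermitian form on $V$ that changes sign at the non-compact nodes. This form is definite on each level, and it is $\mathfrak g$-invariant by continuity. By (3.1) the chain has at most one non-compact node.

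Suppose that the sign changes between $V_E$ and $V_{E+1}$. Then $K_+P_+$ has an eigenvector $v\in V_E$ with negative eigenvalue. The non-zero vector $P_-v\in V_{E+1}$ has the same eigenvalue, so the sign changes again between $V_{E+1}$ and $V_{E+2}$. This contradiction shows that the form is definite.

*Decomposition of $\mathcal H$.* An irreducible summand equals $\mathcal U(\mathfrak D)\Omega$ for a lowest vector $\Omega$. The simple root vectors send $\Omega$ to vectors of distinct weights in a finite-dimensional space. So almost all Dynkin labels of $\Omega$ vanish. All roots of $\mathfrak d$ are compact, and hence $\mathcal U(\mathfrak d)\Omega\cong\mathbb S_\lambda(V)$ for some $\lambda$. The other components commute with $\mathfrak d$. ∎

Finite traceless matrices are dense in $\mathfrak{gl}(V)$. Hence the natural action of all of $\mathfrak{gl}(V)$ on $\mathcal H$ belongs to $\mathfrak M$.

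## 4 Necessary conditions for unitarity: odd generators

### 4.1 Occupation numbers

Now let $\mathcal H$ be irreducible under a symmetry superalgebra $\mathfrak L$, and apply section 3 to the even part. Fix an infinite component $\mathfrak d$ with its space $V$. We label the orthonormal weight basis of $V$ by *modes* $a=1,2,\dots$, in order of energy.

The matrix units $e_{ab}$ act on $\mathcal H$. The occupation numbers $e_{aa}$ and their sum $N$ lie in $\mathfrak h$, and $N$ commutes with all even elements.

For a weight $\beta$ of $\mathfrak M$ put $\beta_a=\beta(e_{aa})$ and $\bar\beta=\sum_a\beta_a\epsilon_a$. The $\beta_a$ are integers, almost all zero, because $\beta$ is a difference of weights of $\mathcal H$. By section 3.3,

$$\text{an even weight }\alpha\text{ with }\bar\alpha\ne0\text{ is a root of }\mathfrak d,\text{ and }\bar\alpha=\epsilon_a-\epsilon_b.\tag{4.1}$$

Finite permutations of the modes act unitarily on $\mathcal H$, normalise $\mathfrak h$ and permute the root spaces of $\mathfrak M$. To see the last point, write a transposition as $e^{i\pi p}$, with $p$ a finite matrix. A finite combination of matrix elements that vanishes on $\mathfrak M$ also vanishes on $e^{itp}\mathfrak Me^{-itp}$, by Taylor expansion in $t$.

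For an odd root vector $u$ of weight $\beta$, put $h_u=\{u,u^*\}\in\mathfrak h$. This operator is non-negative and non-zero. The Jacobi identity gives

$$\gamma\text{ an odd root},\ \gamma(h_u)\ne0\quad\Longrightarrow\quad\gamma+\beta\text{ or }\gamma-\beta\text{ is an even weight of }\mathfrak M.\tag{4.2}$$

If $\bar\beta\ne0$, then $u^2=0$ by (4.1), and therefore $\beta(h_u)=0$.

### 4.2 Possible odd roots

**Proposition 6.** Suppose that $\bar\beta\ne0$ and that $h_u$ commutes with $\mathfrak d$. Then the non-zero $\beta_a$ all have the same sign. If $k=\beta(N)>0$, then $\deg u>-kE_*$, where $E_*$ depends only on $\mathcal H$ and $V$.

*Proof.* The odd roots $\gamma$ with $\gamma(h_u)\ne0$ form a permutation-invariant set. If this set is not empty, it contains a $\gamma$ for which $\bar\gamma$ and $\bar\beta$ have disjoint supports. By (4.2) and (4.1), one of $\gamma\pm\beta$ is a root of $\mathfrak d$, so it vanishes on $h_u$. Since $\beta(h_u)=0$, this is a contradiction.

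Thus all odd roots vanish on $h_u$. If an even root $\alpha$ did not, its root vector would fail to commute with $u$ or $u^*$. One of $\alpha\pm\beta$ would then be an odd root that does not vanish on $h_u$. So $h_u$ is central, and it is a positive scalar.

If $\beta_a>0>\beta_b$, then both $u$ and $u^*$ kill every state in which the modes $a,b$ are empty. This is impossible, which proves the first claim.

Let $k>0$. Fix a mode $b$ that is empty in $\Omega$, and let $E_*$ be its energy. At most one transposition turns $u$ into a root vector $u'$ whose weight is positive at $b$, and it raises the degree by at most $kE_*$. Then $u'^*\Omega=0$. Since $h_{u'}$ is a positive scalar, $u'\Omega\ne0$, and hence $\deg u'>0$. ∎

**Proposition 7.** Every odd root has $\bar\beta=0$ or $\bar\beta=\pm\epsilon_a$. If there are odd roots with $\beta(N)=1$, their degrees are unbounded below.

*Proof.* Suppose that $\sum_a|\beta_a|\ge2$, and let $I$ be the support of $\bar\beta$. Choose a root vector $u$ of weight $\beta$. If $I=\{a,b\}$ and $\beta_a=\beta_b$, choose it to be an eigenvector of the transposition $(ab)$. Write

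$$h_u=h'+\sum_at_ae_{aa},\qquad[h',\mathfrak d]=0.$$

If a permutation $w$ moves $I$ off itself, neither of $w\beta\pm\beta$ is an even weight. By (4.2), $\beta(h')+\sum_{a\in I}\beta_at_{w(a)}=0$. Varying $w$ shows that $t_a$ is constant outside $I$. After absorbing a multiple of $N$ into $h'$, we have $t_a=0$ outside $I$ and $\beta(h')=0$.

Suppose that $t_a\ne0$ for some $a\in I$. Whenever $w(I)\cap I=\{a\}$, the root $w\beta$ does not vanish on $h_u$. So one of $w\beta\pm\beta$ is an even weight, which forces $|I|\le2$. The case $|I|=1$ contradicts $\beta(h_u)=0$. For $I=\{a,b\}$ take $w(b)=a$. Two possibilities remain.

- If $w\beta-\beta$ is an even weight, then $\beta_a=\beta_b$. Our choice of $u$ gives $t_a=t_b$, so $\beta(h_u)\ne0$, which is false.
- If $w\beta+\beta$ is an even weight, then $\bar\beta=\pm(\epsilon_a-\epsilon_b)$, and $2\beta$ lies in the root lattice of $\mathfrak d$. So $\beta$ is a root of $\mathfrak d$ and has integer degree, which is also false.

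Hence $h_u=h'$, and Proposition 6 applies. In particular, no odd root has entries of both signs. For each $k\ge2$, the degrees of the odd roots with $\beta(N)=k$ are bounded below.

Suppose now that some odd root has $\beta(N)=k>0$. Permuting the modes gives such roots of arbitrarily large degree $n$. The projection onto the eigenvalue $k$ of $\operatorname{ad}N$ is continuous and commutes with $\operatorname{ad}P$. By Proposition 1(a), there are also such roots of degree $-n$. This excludes $k\ge2$ and proves both claims. ∎

### 4.3 Superpartners

**Proposition 8.** If some odd root has $\bar\beta\ne0$, there is a second infinite component, with space $V'$, such that the odd root vectors with $\bar\beta\ne0$ are the multiples of the odd matrix units of $\mathfrak{gl}(V\oplus V')$. These have the standard brackets and conjugation.

*Proof.* Let $Z$ be the span of the odd root vectors with $\bar\beta=\epsilon_1$. For $u\in Z$ put $u_a=[e_{a1},u]$. Proposition 7 gives $[e_{ab},u_c]=\delta_{bc}u_a$. It also shows that the span of all odd root vectors is a sum of copies of $V$, its graded dual and the trivial module.

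By (4.1) and covariance under $\mathfrak d$,

$$\{u_a,u'_b\}=0,\qquad\{u_a,u_b'^*\}=(u',u)\,e_{ab}+\delta_{ab}\,r(u,u').\tag{4.3}$$

Here $(\,,)$ is a Hermitian form on $Z$ for which distinct root spaces are orthogonal, and $r(u,u')$ commutes with $\mathfrak d$. The Jacobi identity for $u_a,u_a'^*,u_b''$ with $a\ne b$ reads

$$[r(u,u'),u'']=-(u',u'')\,u.\tag{4.4}$$

By Proposition 6, the degrees of root vectors with $(u,u)=0$ are bounded below. By Proposition 7, there is therefore a root vector $u$ with $(u,u)\ne0$.

Suppose that a root vector $u'$ lies in the kernel of the form. The even weight vector $x=r(u',u)$ sends $u$ to a non-zero multiple of $u'$, so $x\notin\mathfrak h$. Then $x$ and $x^*$ generate an $\mathfrak{sl}(2)$. But $x^*=r(u,u')$ acts on $Z$ by zero while $x$ does not. This contradiction shows that the form is non-degenerate.

If $u,u'$ have the same weight and $(u,u)\ne0$, then $r(u',u)\in\mathfrak h$, and (4.4) makes $u'$ proportional to $u$. So $Z$ has an infinite orthogonal basis of root vectors $u^i$ with distinct weights.

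For $i\ne j$, the even root vectors $r(u^i,u^j)$ act on $Z$ as non-zero multiples of matrix units. They lie in one infinite component $\mathfrak d'\ne\mathfrak d$, which acts irreducibly on $Z$. By the first paragraph applied to $\mathfrak d'$, the module $Z$ is $V'$ or its graded dual. Its degrees are unbounded below, so it is the dual.

The form is $\mathfrak d'$-invariant. Take for $u^i$ the basis dual to the modes of $V'$, scaled so that $(u^i,u^j)=t\delta_{ij}$ with $t=\pm1$. Covariance under $\mathfrak d'$ and (4.4) turn (4.3) into

$$\{u^i_a,u_b^{j*}\}=t(\delta_{ij}e_{ab}+\delta_{ab}e'_{ji})+\delta_{ab}\delta_{ij}\,z,$$

where $z$ does not depend on the indices. Any given state has empty modes $a$ and $i$, and it is killed by $u_a^i$, $u_a^{i*}$, $e_{aa}$ and $e'_{ii}$. Hence $z=0$, and positivity gives $t=1$. ∎

## 5 The classification theorem

Proposition 8 groups some of the infinite components into pairs. Let $V_i$ run over the superspaces $V\oplus V'$ of the pairs and the spaces $V$ of the unpaired components. Let $\mathfrak e_i$ be the span of the matrix units of $V_i$.

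A weight that changes an occupation number of $V_i$ is a root of $\mathfrak e_i$, and these changes determine it. So $\mathfrak e_i$ has zero bracket with every root vector outside $\mathfrak e_i$. Each element of $\mathfrak h$ acts on $\mathfrak e_i$ as a diagonal matrix does.

The first few modes of $V_i$ define a subalgebra $\mathfrak{gl}(k|l)$. Under it, $\Omega$ generates a finite-dimensional irreducible module whose weights are occupation numbers, hence non-negative integers. Every irreducible module with such weights is $\mathbb S_\lambda(\mathbb C^{k|l})$ for some $\lambda$ [21, §3.2]. Increasing the number of modes gives $\mathcal U(\mathfrak e_i)\Omega\cong\mathbb S_{\lambda_i}(V_i)$.

Root vectors generate $\mathcal H$ from $\Omega$, so $\mathcal H$ is a multiple of this $\mathfrak e_i$-module. In particular $\lambda_i\ne\emptyset$, and some root vector of $\mathfrak e_i$ of degree at most 1 does not kill $\Omega$. The resulting states have distinct weights and bounded energy. There are therefore only finitely many $V_i$, and

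$$\mathcal H=U\otimes\mathbb S_{\lambda_1}(V_1)\otimes\cdots\otimes\mathbb S_{\lambda_r}(V_r).\tag{5.1}$$

Let $\mathfrak f$ be the centraliser of all the $\mathfrak e_i$ in $\mathfrak M$. It acts on $U$. The space $\mathfrak f+\sum_i\mathfrak{gl}(V_i)$ is closed and contains $\mathfrak h$ and all root vectors. Hence

$$\mathfrak M=\mathfrak f+\mathfrak{gl}(V_1)+\cdots+\mathfrak{gl}(V_r).\tag{5.2}$$

The sum is direct modulo scalars. So $\mathfrak g$ acts on each factor of (5.1), and $U$ is an irreducible unitary positive-energy $\mathfrak f$-module.

By Proposition 4, the even part of $\mathfrak f$ has only the degrees $0,\pm1$. For the odd part we use a positivity argument of the kind in [7]. Let $Q\neq0$ be an odd element in the projection of $\mathfrak L$ to $\mathfrak f$, with $[D,Q]=nQ$. Then $[D,Q^*]=nQ^*$, so the non-zero even element $\{Q,Q^*\}$ has $D$-eigenvalue $2n$. The operators $D$ and $H$ have the same spectrum on each finite-dimensional multiplet. Hence $|n|=\frac12$, and by density all degrees of $\mathfrak f$ lie in $[-1,1]$.

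Finally, let $E_0$ be the lowest energy of $U$, and let a homogeneous $x\in\mathfrak f$ kill $U_{\le E_0+2}$. An iterated bracket of $x$ with elements of $\mathfrak f_{>0}$ vanishes if their total degree exceeds 2. Otherwise it kills $U_{E_0}$. So $x$ kills $\mathcal U(\mathfrak f_{>0})U_{E_0}=U$. Thus $\mathfrak f$ is finite-dimensional, and we have proved the following.

**Theorem 9.** *Let $d\ge3$, let $\mathfrak L$ be a symmetry superalgebra, and let $\mathcal H$ be an irreducible unitary positive-energy module. Then $\mathcal H$ has the form (5.1) with $r\geq0$, and the closure of $\mathfrak L+\mathbb C$ is (5.2). In these formulae:*

1. *Each $V_i$ is a unitary positive-energy $\mathfrak{so}(d,2)$-module without invariant vectors, and each $\lambda_i$ is a non-empty Young diagram.*
2. *$\mathfrak f=\mathfrak f_{-1}\oplus\mathfrak f_{-1/2}\oplus\mathfrak f_0\oplus\mathfrak f_{1/2}\oplus\mathfrak f_1$ is finite-dimensional. Its even part is reductive, and the non-compact simple ideals of the even part are Hermitian of tube type.*
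3. *$U$ is an irreducible unitary positive-energy $\mathfrak f$-module.*

*In particular, every multiplet of generators of spin greater than two acts on $U$ by zero, and on the other factors as a sum of one-particle operators.*

The freedom in item 1 is real. Any non-trivial unitary supermultiplet $V$ of $\mathfrak{su}(2,2|m)$ occurs with any $\lambda$. Indeed, $\mathfrak L=\mathcal U(\mathfrak{su}(2,2|m))$ is dense in $\mathfrak{gl}(V)$ by Jacobson's density theorem.

## 6 Conclusions and discussion

Theorem 9 reduces the positive-energy unitary dual of a symmetry superalgebra to its one-particle modules and its finite-dimensional quotients. We have not reclassified the modules $U$ of a general $\mathfrak f$. For $\mathfrak{su}(p,q|m)$ they are given in [3]. The tube-type algebras of item 2 are the conformal algebras of Euclidean Jordan algebras, which are discussed at the end of that paper.

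*Role of the hypotheses.* Finite-dimensionality of the multiplets drives Proposition 2. The modes of a generalised free field and the bilocal algebras of [14] violate it. The condition $d\ge3$ enters in Propositions 3 and 5. The two-sided chains excluded there do appear for $W_{1+\infty}$ [13]. Our statements concern the space of states, and we do not derive correlation functions as [16, 17] do.

*Schur–Weyl duality and non-compact Young diagrams.* By Howe duality [22], the Fock space with $\ell$ colours is $\bigoplus_YU_Y\otimes L_Y$. Here $U_Y$ is the $\mathfrak u(2,2|m)$-module with non-compact Young diagram $Y$, and $L_Y$ is a module of the colour group $U(\ell)$. Let $V_c$ be the doubleton supermultiplet of charge $c$. Taking the colour weight $(c,\dots,c)$ gives

$$\mathbb S_\lambda(V_c)=\bigoplus_YU_Y\otimes\operatorname{Hom}_{S_\ell}\big([\lambda],L_Y[c,\dots,c]\big),$$

where $[\lambda]$ is the irreducible module of the permutation group $S_\ell$. So non-compact diagrams describe the branching of higher-spin multiplets, and the Schur–Weyl partner of $S_\ell$ is the higher-spin algebra, as in [12]. Appendix B shows that for $\mathcal N=4$ Yang–Mills theory this construction and its conjugate generate the whole unitary dual, up to characters.

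## Appendix A. Charges of conserved currents

The charges of a conserved symmetric current of spin $s$ form the $\mathfrak g$-module of highest weight $(s-1,s-1,0,\dots)$ [9]. We say that a multiplet of highest weight $(m_1,m_2,\dots)$ is of *current type* if $m_1=m_2$. This also allows spinorial and mixed-symmetry currents.

**Theorem 10.** *If all multiplets of $\mathfrak L$ are of current type, then $P^2=\sum_\mu P_\mu P_\mu$ vanishes on every $V_i$ in Theorem 9.*

The non-trivial irreducible unitary positive-energy modules with $P^2=0$ are those of the free massless fields [23].

*Proof.* Let $W$ be an irreducible $\mathfrak g$-summand of $V_i$, with lowest level $W_0$. Compressing the action of $\mathfrak L+\mathbb C$ to $W$ gives a dense subspace of $\mathfrak{gl}(W)$ that is a sum of multiplets $F$ of current type.

Commuting with $P_\mu$ and $K_\mu$ reduces all matrix elements of $F$ to those within $W_0$. So $F$ shares an $\mathfrak{so}(d)$-type $(l_1,\dots)$ with $\operatorname{End}W_0$. The branching rule gives $|m_3|\le l_1$. Hence $(m_3,m_4,\dots)$ takes only finitely many values, say $n$.

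Let $C_2,C_4$ be the central elements of $\mathcal U(\mathfrak g)$ with eigenvalues $\sum_jx_j^2$ and $\sum_jx_j^4$, where $x$ is the highest weight shifted by the Weyl vector. Current type means $x_1-x_2=1$, which implies

$$2(x_1^4+x_2^4)-(x_1^2+x_2^2)^2=2(x_1^2+x_2^2)-1.$$

So a product $z$ of $n$ factors $2C_4-C_2^2+aC_2+b$ kills every $F$. By density it kills $W\otimes W^*\subset\mathfrak{gl}(W)$.

The leading symbol of $z$ is an invariant polynomial of degree $4n$. It is non-zero at $H$, and hence at $D$. So its restriction $q$ to $\mathfrak g_1\oplus\mathfrak g_{-1}$ is non-zero.

The part of $z$ that raises the sum of the levels in $W$ and $W^*$ by $4n$ is $q(P_\mu\otimes1,1\otimes K_\mu)$, and it must vanish. If $\mathbb C[P_\mu]$ acted faithfully on $W$, then $\mathbb C[K_\mu]$ would act faithfully on $W^*$, and their tensor product on $W\otimes W^*$. So the annihilator of $W$ in $\mathbb C[P_\mu]$ is non-zero.

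This annihilator is homogeneous and rotation-invariant. Its zero set lies in the null cone, so it contains a power of $P^2$. The annihilator of $W$ in $\mathcal U(\mathfrak g)$ is invariant under the complex conformal group, and this group carries $P^2$ to a multiple of the Hermitian Minkowski operator $p^2$. A nilpotent Hermitian operator vanishes. Hence $P^2=0$ on $W$. ∎

**Corollary.** *Assume in addition that $\mathfrak L$ contains the adjoint module only once, and that it has an invariant bilinear form whose kernel does not contain all multiplets of spin greater than two. Then $\mathfrak g$ acts trivially on $U$, so all states are states of free massless particles.*

*Proof.* The ideal $\mathfrak I$ generated by these multiplets acts on $U$ by scalars. If $\mathfrak g\not\subset\mathfrak I$, then $\mathfrak I$ contains no adjoint module and is orthogonal to $\mathfrak g$. By invariance, $[\mathfrak g,\mathfrak I]$ then lies in the kernel of the form, contrary to the assumption. ∎

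## Appendix B. Unitary representations of $\mathfrak{hs}(2,2|m)$

### B.1 Associative symmetry algebras

Let $A$ be a unital associative superalgebra that is a symmetry superalgebra under the graded commutator. Let $V$ be one of the $V_i$ in Theorem 9. Let $\rho:A\to\mathfrak{gl}(V)$ be a degree-preserving linear lift of the projection defined by (5.2).

**Proposition 11.** After a change of $\rho$ by scalars, either $\rho$ is a representation of the associative algebra $A$, or $-\rho$ is a representation of the opposite superalgebra $A^{\rm op}$.

*Proof.* We use polynomials in $H$, following the idea of [13]. The operator $\rho(f(H))$ commutes with $\rho(A_0)$, since a scalar commutator on a finite-dimensional level vanishes. So it acts on each non-zero level $V_E$ by a scalar $\phi_E(f)$.

For $a\in A_n$ with $n\ne0$, one has $[f(H),a]=a\,g(H)$, where $g(x)=f(x+n)-f(x)$ is an arbitrary polynomial. If $V_{E+n}\neq0$, this gives

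$$\rho(a\,g(H))=\big(\phi_{E+n}(f)-\phi_E(f)\big)\rho(a)\quad\text{on }V_E.$$

This holds for all $a\in A_n$, so the coefficient is multiplicative in $g$. It is therefore the value of $g$ at a point $x$. In terms of evaluation functionals, $\phi_{E+n}-\phi_E=\delta_{x+n}-\delta_x$.

The $\delta_x$ are linearly independent. A family in which all differences have this form is either $\phi_E=\phi+\delta_{t+E}$ or $\phi_E=\phi-\delta_{t-E}$. The Lie isomorphism $a\mapsto-a$ from $A$ to $A^{\rm op}$ exchanges the two cases, so we assume the first. Then $\rho(a\,g(H))=g(t+E)\rho(a)$ on $V_E$.

Let $a$, $b$ and $ab$ have non-zero degrees, with $\deg a=n$. Apply $\rho$ to

$$[a,b\,g(H)]=ab\,g(H)\mp ba\,g(H+n),$$

choosing $g(t+E)=1$ and $g(t+E+n)=0$. This gives $\rho(ab)=\rho(a)\rho(b)$.

Put $\sigma=\rho$ in non-zero degrees. For $b\in A_0$ define $\sigma(b)\rho(a)v=\rho(ba)v$, where $\deg a<0$. Such vectors span $V$, even for $a$ of arbitrarily negative degree. The definition is consistent, because $\rho(c)\rho(ba)=\rho(cb)\rho(a)$ for $c$ of large degree, and these $\rho(c)$ have no common kernel.

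Now $\sigma(b)\rho(a)=\rho(ba)$ for every homogeneous $b$ once $\deg a\ll0$, so $\sigma$ is multiplicative. Finally, $\sigma(b)-\rho(b)$ commutes with all $\rho(a)$ of non-zero degree and is therefore a scalar. ∎

### B.2 The higher-spin superalgebras

Let $\mathcal W$ be the algebra of one colour of oscillators $a_\alpha,b_{\dot\alpha},f_j$ and their conjugates, with $\alpha,\dot\alpha=1,2$ and $j=1,\dots,m$. Put $C=N_a-N_b+N_f$ and $H=\frac12(N_a+N_b)+1$. For real $c$ define

$$A=\mathfrak{hs}_c(2,2|m)=\mathcal W^C/(C-c),$$

where $\mathcal W^C$ is the commutant of $C$. This algebra is generated by the bilinears that span $\mathfrak{gl}(4|m)$.

Multiplying every oscillator by $i$ defines a graded anti-automorphism $\tau$ of $\mathcal W$ with $\tau(C)=m-C$. It identifies $A^{\rm op}$ with $\mathfrak{hs}_{m-c}$. The map $-\tau:\mathfrak{hs}_c\to\mathfrak{hs}_{m-c}$ is an isomorphism of Lie $*$-superalgebras that fixes $\mathfrak g$.

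For integer $c$, the eigenspace $V_c$ of $C$ in the Fock space is a simple $A$-module. It is the doubleton supermultiplet with helicities from $(c-m)/2$ to $c/2$.

For integer $c\ge2$ there is also a finite-dimensional simple module $W_c$. It consists of the polynomials of degree $c-2$ in $a^\dagger,b,f^\dagger$, with $a,-b^\dagger,f$ acting as derivatives. In particular, $W_3=\mathbb C^{4|m}$ gives a $*$-compatible retraction $\mathfrak{hs}_3(2,2|m)\to\mathfrak{gl}(4|m)$.

Let $p_j$ be the projector onto $N_f=j$. Then $p_jAp_j=B_s\otimes\operatorname{End}\Lambda^j\mathbb C^m$, where $s=c-j$ and $B_s=\mathfrak{hs}_s(2,2|0)$. The algebra $B_s$ is the ring of twisted differential operators on $\mathbb P^3$, and we use three standard facts about it. It is a quotient of $\mathcal U(\mathfrak g)$. Its associated graded ring is a domain. It is the direct sum of the multiplets with highest-weight vectors $P_+^k$, $k\ge0$.

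*One-particle spaces.* Consider a simple $B_s$-module with a finite-dimensional lowest level. On that level $N_aN_b=0$, since all $a_\alpha b_{\dot\alpha}$ vanish there. The two $\mathfrak{su}(2)$ Casimir operators are $\frac14N_a(N_a+2)$ and $\frac14N_b(N_b+2)$.

Together with $N_a-N_b=s$, this forces $s\in\mathbb Z$ and leaves at most two modules. One is the doubleton of helicity $s/2$. The other exists only for $|s|\ge2$, has lowest energy $1-|s|/2$, and is finite-dimensional.

A simple $A$-module $X$ is determined by any non-zero $p_jX$. By Proposition 11, each $V_i$ is therefore $V_c$, or $V_{m-c}$ pulled back by $-\tau$. By (5.2), each of these occurs at most once.

*The factor $U$.* Let $I$ be the kernel of the surjection $A\to\mathfrak f/\mathbb C$. The target has no centre. Indeed, a central class has degree zero, and its scalar commutators with $\mathfrak f_0$ vanish by taking traces, so Schur's lemma applies.

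We now use an argument of Herstein [24]. The identity $[ab,x]=[a,bx]\pm[b,xa]$ shows that $I$ is closed under multiplication. The identity $[a,b]x=[a,bx]\mp b[a,x]$ then gives $[I,I]A\subset I$. Since $I$ is a Lie ideal, it contains the two-sided ideal $J$ generated by $[I,I]$.

By Theorem 9, $I$ contains $p_jP_+^2$ and $p_jK_+^2$. Their commutator has non-zero leading symbol. So $J$ meets each $p_jB_{c-j}$ in a non-zero ideal, and it contains $p_jP_+^k$ for all large $k$. By the Poincaré–Birkhoff–Witt theorem, $A$ is a finite module over $\bigoplus_jp_jB_{c-j}$. Hence $A/J$ is finite-dimensional. It is zero if $c\notin\mathbb Z$.

The generators of $A$ change $j$ by at most one. So a finite-dimensional $A$-module splits into a part $X$ with $s\ge2$ and a part with $s\le-2$. All composition factors of $X$ are $W_c$. The space $p_0X$ is semisimple over $p_0Ap_0$ by Weyl's theorem. Since $p_0W_c\ne0$, its simple summands generate simple submodules that span $X$.

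The second part is treated in the same way using $\tau$. Thus $A\to\mathfrak f/\mathbb C$ factors through $\mathfrak{gl}(W_c)\oplus\mathfrak{gl}(W_{m-c})$, where a summand is absent if its index is less than 2.

The space $W_2$ is one-dimensional. For $c\ge4$, the algebra $\mathfrak{gl}(W_c)$ has elements of degree 2, so all of $\mathfrak{sl}(W_c)$ maps to zero. The target has no centre, so only a summand $\mathfrak{gl}(W_3)=\mathfrak{gl}(4|m)$ can survive. Its projective action becomes an ordinary one when the constants in the Cartan generators are fixed along the simple roots.

Conversely, by Jacobson's density theorem $A$ acts densely on these non-isomorphic modules simultaneously. So all the resulting tensor products are irreducible. We have proved the following.

**Theorem 12.** *For $c\notin\mathbb Z$, every irreducible unitary positive-energy module of the Lie superalgebra $\mathfrak{hs}_c(2,2|m)$ is a one-dimensional unitary character $\chi$. For $c\in\mathbb Z$, these modules are exactly*

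$$\chi\otimes U\otimes U'\otimes\mathbb S_\lambda(V_c)\otimes\mathbb S_\mu(V_{m-c}),$$

*where $\lambda,\mu$ are arbitrary, possibly empty, Young diagrams. The factor $U$ is present only for $c=3$, and $U'$ only for $m-c=3$. When present, each is an arbitrary irreducible unitary positive-energy module of $\mathfrak u(2,2|m)$, as listed in [3]. The algebra acts on $U'$ and $V_{m-c}$ through $-\tau$.*

Continuous scaling dimensions are thus compatible with $\mathfrak{hs}_c(2,2|m)$ exactly when the doubleton has highest helicity $3/2$ or lowest helicity $-3/2$. For $\mathcal N=4$ Yang–Mills theory, where $m=4$ and $c=2$, the unitary dual is labelled by a character and two ordinary Young diagrams.
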